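\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\oM}{\overline M}

\begin{document}

\title[The smallest toric surfaces with non-polyhedral blow-up]
{The smallest toric surfaces whose blow-up has a non-polyhedral effective cone}
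\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every characteristic, the Picard numbers of the projective
toric surfaces whose blow-up at a general point has a non-polyhedral
pseudo-effective cone. They are the integers $\rho\ge2$, and for smooth toric
surfaces they are the integers $\rho\ge12$. One lattice quadrilateral attains
both bounds over all algebraically closed fields. Below the second bound more is
true: the blow-up of a smooth toric surface of Picard number at most $11$ is a
Mori Dream Space. In characteristic~$0$ we also find a smooth toric surface of
Picard number $13$ for which the cone has a linear section with a round
boundary part.
\end{abstract}

\maketitle

\section{Introduction}

The pseudo-effective cone of a projective toric surface $\bP$ can be read off
from its fan. The situation changes after a single blow-up at the identity $e$
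of the torus. Castravet, Laface, Tevelev and Ugaglia \cite[Thm.~1.1]{CLTU}
proved that in each characteristic there is a toric surface $\bP$ for which
$\Eff(\Bl_e\bP)$ is not polyhedral. In particular, $\Bl_e\bP$ is then not a
Mori Dream Space (MDS). We find the exact range of Picard numbers in which this
happens.

\begin{theorem}\label{main}
Fix an algebraically closed field $k$ of any characteristic and an integer
$\rho\ge1$.
\begin{enumerate}
\item A projective toric surface $\bP$ of Picard number $\rho$ with
non-polyhedral $\Eff(\Bl_e\bP)$ exists if and only if $\rho\ge2$.
\item A smooth projective toric surface $\bP$ of Picard number $\rho$ with
non-polyhedral $\Eff(\Bl_e\bP)$ exists if and only if $\rho\ge12$.
\end{enumerate}
In both cases the fan can be chosen independently of $k$.
\end{theorem}

The examples of \cite{CLTU} come from two kinds of lattice polygons, called
Lang--Trotter and Halphen polygons. Those used there have at least five
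vertices, so that $\rho(\bP)\ge3$, and several polygons, analyzed by computer,
are used to cover all primes. Pratt \cite{Pratt} and Khurmi \cite{Khurmi} later
showed that there are no Lang--Trotter triangles or quadrilaterals. Laface and
Ugaglia \cite{LU} proved that $\Bl_e\bP$ is a MDS for minimal toric surfaces of
Picard number two. Our examples are quadrilaterals that carry an explicit
pencil of curves, all of them irreducible.

\begin{theorem}\label{quad}
For $l\ge2$, let $\bP_l$ be the toric surface whose fan has the four rays
\[
(l,1),\quad(l,-1),\quad(-l,2l-1),\quad(-l,1-2l).
\]
Then $\Eff(\Bl_e\bP_l)$ is not polyhedral, in any characteristic. The minimal
resolution of $\bP_2$ has Picard number~$12$.
\end{theorem}

The proof, in \S\ref{s:quad}, is short. Most of our work goes into the converse
for smooth surfaces, which we obtain in a stronger form.

\begin{theorem}\label{mds}
If $\bP$ is a smooth projective toric surface with $\rho(\bP)\le11$, then
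$\Bl_e\bP$ is a MDS, in any characteristic.
\end{theorem}

Thus $12$ is also the least Picard number of a smooth toric surface whose
blow-up at $e$ is not a MDS. Testa, V\'arilly-Alvarado and Velasco \cite{TVV}
proved that a smooth rational surface with big anticanonical class is a MDS.
In \S\ref{s:thirteen} we show that this applies to all smooth fans with thirteen
rays, with two exceptions. These are treated in \S\ref{s:two}, by means of the
general criteria of \S\ref{s:cones}.

One more toric blow-up of our example produces a much more complicated cone.
We say that a closed convex cone has a \emph{round section of dimension $d$}
if there are a $d$-dimensional subspace $\Lambda$, a quadratic form $q$ of
signature $(1,d-1)$ on $\Lambda$, and an open set $\Omega\subset\Lambda$
containing a non-zero isotropic vector, such that the cone meets $\Omega$
exactly in $\Omega\cap\{q\ge0\}$.

\begin{theorem}\label{round}
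In characteristic $0$ there is a smooth projective toric surface $\bP$ with
$\rho(\bP)=13$ such that $\Eff(\Bl_e\bP)$ has a round section of dimension $8$.
In particular, this cone has uncountably many extremal rays.
\end{theorem}

We do not know if $13$ is minimal here, or if round sections occur in positive
characteristic.

Blown-up toric surfaces were linked to the moduli space $\oM_{0,n}$ by Castravet
and Tevelev \cite{CT}. This link was used in \cite{CLTU} to prove that
$\Eff(\oM_{0,n})$ is not polyhedral for $n\ge10$. By other methods, Mullane
\cite{Mullane} reached $n\ge8$, and Braun \cite{Braun} obtained the optimal range
$n\ge7$ in all characteristics. Over $\mathbb C$, Braun also found a plane section
of the cone whose boundary meets a conic in a Cantor set. Theorem~\ref{round}
gives an open piece of a quadric.

\begin{corollary}\label{moduli}
In characteristic $0$, the cone $\Eff(\oM_{0,n})$ has a round section of
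dimension $8$ for every $n\ge10$.
\end{corollary}

None of our proofs requires a computer.

\section{Cones of divisors on rational surfaces}\label{s:cones}

We work over an algebraically closed field $k$, of any characteristic unless
stated otherwise. A negative curve is an irreducible curve with negative
self-intersection. We use the following known results.

\begin{enumerate}
\item[(F1)] If $X\to Y$ is a surjective morphism of normal projective varieties
and $\Eff(X)$ is (rational) polyhedral, then so is $\Eff(Y)$
\cite[Lemma~2.2]{CLTU}.
\item[(F2)] If $X$ is a normal projective $\bQ$-factorial surface with
$\rho(X)\ge3$ and $\Eff(X)$ is polyhedral, then $\Eff(X)$ is generated by
negative curves \cite[Prop.~2.3]{CLTU}.
\item[(F3)] A smooth projective rational surface is a MDS if and only if its
pseudo-effective cone is rational polyhedral and all its nef divisors are
semi-ample \cite[\S2]{AHL}.
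\item[(F4)] Let $D$ be a nef and big divisor on a smooth projective surface.
If $p_a(Z)\le0$ for every divisor $Z>0$ with $D\cdot Z=0$, then $D$ is semi-ample.
This is Artin's contraction criterion \cite[\S2]{Artin}.
\end{enumerate}

In the rest of this section, $X$ is a smooth projective rational surface with
$\rho(X)\ge3$ and canonical class $K$. Let $Q\subset N^1(X)_\bR$ be the closed
half of the cone $\{D^2\ge0\}$ that contains the ample classes. By the Hodge
Index Theorem, two non-zero classes in $Q$ have positive intersection unless they
are proportional and isotropic. Put
\[
\Nef^+(X)=\{D\in\Nef(X)\mid K\cdot D\ge0\}.
\]
The next two lemmas show that all obstructions to being a MDS lie in this cone.

\begin{lemma}\label{poly}
Suppose that every non-zero $D\in\Nef^+(X)$ with $D^2=0$ is a positive linear
combination of irreducible curves whose classes span $D^\perp$. Then $\Eff(X)$ is
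generated by finitely many negative curves.
\end{lemma}

\begin{proof}
By (F2) it is enough to show that there are finitely many extremal rays. If not,
fix an ample class $A$ and choose generators $R_i$ of distinct extremal rays,
with $A\cdot R_i=1$, converging to a class $D$. By the Zariski decomposition,
each $R_i$ is either nef and isotropic or a multiple of a negative curve. So
$R_i^2\le0$, and any irreducible curve is negative on at most one $R_i$. Hence
$D$ is nef and $D^2=0$. By the Cone Theorem, $K\cdot D\ge0$.

Write $D=\sum a_jB_j$ as in the hypothesis and put
$\varepsilon_i=R_i\cdot D$, so that $\varepsilon_i\to0$. For large $i$,
\[
0\le(R_i-D)\cdot B_j\le\varepsilon_i/a_j,\qquad (R_i-D)\cdot A=0.
\]
Since $A$ and the $B_j$ span $N^1(X)_\bR$, we get $R_i-D=O(\varepsilon_i)$. In
particular $\varepsilon_i>0$ for large $i$, and then
$R_i^2=2\varepsilon_i+(R_i-D)^2=2\varepsilon_i+O(\varepsilon_i^2)>0$, a
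contradiction.
\end{proof}

\begin{lemma}\label{semi}
Let $D$ be a nef divisor which is not semi-ample. Then $D\in\Nef^+(X)$, and:
\begin{enumerate}
\item if $D^2=0$, then $h^0(nD)\le1$ for all $n>0$;
\item if $D^2>0$, then there is a divisor $Z>0$ with $D\cdot Z=0$,
$p_a(Z)\ge1$ and $\Nef(X)\cap Z^\perp\subset\Nef^+(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D^2=0$. If $h^0(nD)\ge2$, the moving part of $|nD|$ is nef and orthogonal
to $D$. It is therefore proportional to $D$ and, being isotropic, base point
free. This proves (1), and Riemann--Roch then gives $K\cdot D\ge0$.

Let $D^2>0$. By (F4) there is $Z>0$ with $D\cdot Z=0$ and $p_a(Z)\ge1$. We have
$\chi(K+Z)=p_a(Z)$ and $h^2(K+Z)=h^0(-Z)=0$, so $K+Z$ is effective. Thus $K$ is
non-negative on every nef class orthogonal to $Z$.
\end{proof}

If $-K$ is big then $\Nef^+(X)=0$, and the two lemmas recover the theorem of
\cite{TVV} that $X$ is a MDS.

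\begin{lemma}\label{one}
If $K^2=-2$ and $D\in\Nef^+(X)$ is big, then at most one $(-1)$-curve is
orthogonal to $D$.
\end{lemma}

\begin{proof}
Two such curves are disjoint, since $D^\perp$ is negative definite. Contract them
to get a surface $Y$ with $K_Y^2=0$. The class $D$ descends to $Y$, and
$K_Y\cdot D\ge0$. As $-K_Y$ is effective by Riemann--Roch, $K_Y\cdot D=0$. The
Hodge Index Theorem gives $K_Y\equiv0$, which is impossible on a smooth rational
surface.
\end{proof}

\section{An infinite sequence of quadrilaterals}\label{s:quad}

\begin{notation}
We identify a ray of a fan with its primitive generator $v$. We write $D_v$ for
the corresponding boundary curve, both on $\bP$ and on $\Bl_e\bP$, and $E$ for
the exceptional curve over $e$. The coordinates on the torus are $x,y$. The
proper transforms of the curves $x=1$ and $y=1$ are $C_1$ and $C_2$.
\end{notation}

We need a case of the classical Newton polygon test for irreducibility, see
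\cite{Gao}.

\begin{lemma}\label{irr}
Suppose that the Newton polygon of a Laurent polynomial $f$ is a quadrilateral
with primitive edge vectors, no two of them opposite. Then $f$ is irreducible in
$k[x^{\pm1},y^{\pm1}]$.
\end{lemma}

\begin{proof}
A factorization of $f$ gives a Minkowski decomposition of its Newton polygon. As
the edge vectors are primitive, this splits them into two non-empty sets with sum
zero. Each set would be a pair of opposite vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quad}]
The fan of $\bP_l$ is the normal fan of the quadrilateral $\Delta$ with vertices
\[
(0,l),\quad(1,0),\quad(2l,l),\quad(1,2l).
\]
Let $H_\Delta$ be the corresponding ample divisor. On $X=\Bl_e\bP_l$, put
$F=H_\Delta-2lE$. The area of $\Delta$ is $2l^2$, so $F^2=0$. Consider
\[
f_1=y^l(x-1)^{2l},\qquad f_2=x(y-1)^{2l}.
\]
Their Newton polygons are the two diagonals of $\Delta$. A diagonal touches every
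edge, so the corresponding members of $|F|$ contain no boundary curve. They are
$2lC_1$ and $2lC_2$. These are disjoint because $F^2=0$, and so they define a
morphism $X\to\bP^1$.

Let $t\ne0$. The polynomial $f_1+tf_2$ has Newton polygon $\Delta$ and
multiplicity exactly $2l$ at $e$. Hence the fiber that it defines contains
neither a boundary curve nor $E$. The edge vectors of $\Delta$ are
\[
(1,-l),\quad(2l-1,l),\quad(1-2l,l),\quad(-1,-l),
\]
so this fiber is irreducible by Lemma~\ref{irr}. Thus every fiber has irreducible
support, and no negative curve is orthogonal to $F$.

Now $\rho(X)=3$. If $\Eff(X)$ were polyhedral, $F$ would be a positive combination
of negative curves by (F2). These would be orthogonal to $F$, since $F$ is nef
and $F^2=0$. So $\Eff(X)$ is not polyhedral. (This last step is the criterion
of \cite[Rmk.~2.4]{CLTU}.)

The minimal resolution of $\bP_2$ has the following fourteen rays, and hence
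Picard number $12$:
\begin{equation}\label{fourteen}
\begin{array}{c|cccccccc}
v&(1,0)&(2,\pm1)&(1,\pm1)&(0,\pm1)&(-1,\pm2)&(-2,\pm3)&(-1,\pm1)&(-1,0)\\ \hline
-D_v^2&4&1&2&3&2&1&3&2
\end{array}
\end{equation}
This completes the proof.
\end{proof}

\section{Smooth fans with thirteen rays}\label{s:thirteen}

\begin{notation}\label{degree}
Let $\bar\bP$ be a complete toric surface with three rays $v_1,v_2,v_3$. Put
$w_i=|\det(v_j,v_h)|$, where $\{i,j,h\}=\{1,2,3\}$, and $\sigma=w_1+w_2+w_3$.
We normalize degrees on $\bar\bP$ so that $\deg D_{v_i}=w_i$. Then
$\deg K_{\bar\bP}=-\sigma$, and classes of degrees $d,d'$ have intersection number
$dd'/(w_1w_2w_3)$. The closure of the curve defined by a Laurent polynomial with
Newton polygon $\Pi$ has degree
\[
-\sum_i w_i\min_{u\in\Pi}\langle v_i,u\rangle.
\]
\end{notation}

\begin{proposition}\label{list}
Let $\bP$ be a smooth projective toric surface with thirteen rays and let
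$X=\Bl_e\bP$. If $-K_X$ is not big, then $\bP$ is the minimal resolution of the
toric surface with rays
\[
{\rm(I)}\ \ (2,-1),\ (-2,5),\ (-2,-3),\qquad\text{or}\qquad
{\rm(II)}\ \ (3,-1),\ (-2,3),\ (-2,-3),
\]
in a suitable basis of the lattice.
\end{proposition}

\begin{proof}
Put $s_v=-D_v^2$. Noether's formula gives $K_X^2=-2$ and $\sum_v(s_v-2)=1$.

\smallskip
\emph{Step 1: all $s_v$ are positive, and the fan refines the hexagonal fan of
the del Pezzo surface of degree $6$.}
If $D_v^2\ge0$, then $D_v$ moves on $\bP$, so $D_v-E$ is effective. We have
$-K_X=(D_v-E)+\sum_{w\ne v}D_w$. Hence a class in $\Nef^+(X)$ is orthogonal to all
$D_w$ with $w\ne v$. These span $N^1(\bP)_\bR$, so the class is a nef multiple of
$E$, and thus zero. Therefore $-K_X$ is big, contrary to our assumption.

Since $\bP$ is a toric blow-up of a Hirzebruch surface, we may assume that
$\pm(0,1)$ are rays. Let the neighbors of $(0,-1)$ be $(1,p)$ and $-(1,q')$, and
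let those of $(0,1)$ be $(1,p')$ and $-(1,q)$. By smoothness, $(1,j)$ is a ray
for $p\le j\le p'$, and $-(1,j)$ is a ray for $q\le j\le q'$. We have $p<p'$ and
$q<q'$, since equality would give a boundary curve with $s_v=0$. Also
$p'-q=s_{(0,1)}>0$ and $q'-p=s_{(0,-1)}>0$. So for $j=\max(p,q)$ the six vectors
$\pm(0,1)$, $\pm(1,j)$, $\pm(1,j+1)$ are rays.

\smallskip
\emph{Step 2: the number $r$ of boundary $(-1)$-curves is at most $3$.}
By Step 1, $r\ge1$, and the other boundary curves form at most $r$ chains with
all $s_v\ge2$. Let $\pi\colon\bP\to\bar\bP$ contract these chains, and write
$\pi^*K_{\bar\bP}=K_\bP+B$, where $B=\sum d_vD_v\ge0$ is $\pi$-exceptional. Put
\begin{equation}\label{M}
M=-K_X-B=-\pi^*K_{\bar\bP}-E.
\end{equation}
The class $M$ is not big, and it is positive on the pull-back of an ample class
of $\bP$. Therefore
\begin{equation}\label{Msq}
M^2=-2+\sum d_v(s_v-2)\le0.
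\end{equation}

Call the sum of the numbers $s_v-2$ over a chain its \emph{excess}. By adjunction,
$s_vd_v$ equals $s_v-2$ plus the coefficients in $B$ of the two neighbors of
$D_v$. So for $s_v\ge3$ we have $d_v\ge1-2/s_v$, with equality only if the chain
consists of $D_v$ alone. Hence a chain of excess $1$ contributes at least $1/3$
to the sum in \eqref{Msq}, with equality only for a single $(-3)$-curve.

Suppose that two curves of a chain have $s_v\ge3$, and let $B'$ be one half of the
subchain having them as ends. Then $K_\bP+B'$ is non-negative on all
$\pi$-exceptional curves, so $B\ge B'$ by negative definiteness. Together with the
bound $d_v\ge1-2/s_v$, this shows that a chain of excess $s\ge2$ contributes at
least $s/2$.

The total excess is $r+1$, so at most $r-1$ chains have excess $1$. Therefore
\[
2\ge\sum d_v(s_v-2)\ge\frac{r+1}2-\frac{r-1}6=\frac{r+2}3.
\]
So $r\le4$. If $r=4$, then three of the chains are single $(-3)$-curves, and the
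cyclic sequence $(s_v)$ contains $1,3,1,3,1,3,1$. In a suitable basis, these
seven rays and their two neighbors are
\[
(1,0),\ (1,1),\ (0,1),\ (-1,2),\ (-1,1),\ (-2,1),\ (-1,0),\ (-1,-1),\ (0,-1).
\]
The other four rays subdivide the smooth cone spanned by $(0,-1)$ and $(1,0)$.
One of them gives a fifth $(-1)$-curve, a contradiction.

\smallskip
\emph{Step 3: the shape of the fan.}
Suppose that $t$ of the six cones of the hexagonal fan are subdivided. Each of
them has a ray with $s_v=1$ in its interior. Moreover $s_v=1$ for every ray of the
hexagonal fan that borders no subdivided cone, and there are at least $6-2t$ such
rays. So $r\le3$ forces the following: $t=3$, the subdivided cones alternate, and
each contains exactly one ray with $s_v=1$. These rays $v_1,v_2,v_3$ are the rays
of $\bar\bP$, and $\pi$ is the minimal resolution.

Realize the lattice as the set of vectors in $\bZ^3$ with coordinate sum zero,
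in such a way that the $i$-th subdivided cone is spanned by the two vectors
$e_i-e_j$, $j\ne i$. Then
\[
v_1=(n_1,\,-a,\,a-n_1),\qquad v_2=(b-n_2,\,n_2,\,-b),\qquad
v_3=(-c,\,c-n_3,\,n_3),
\]
with $0<a<n_1$, $0<b<n_2$, $0<c<n_3$, and
\begin{equation}\label{w}
w_1=n_2n_3-b(n_3-c),\quad w_2=n_1n_3-c(n_1-a),\quad w_3=n_1n_2-a(n_2-b).
\end{equation}
Let $k_i$ be the number of rays inside the $i$-th cone, so $k_1+k_2+k_3=7$. Since
only one of them has $s_v=1$, each blow-up in this cone after the first is
centered on the previous exceptional curve. So the coordinates of $v_i$ in the
basis of its cone, whose sum is $n_i$, are up to order
\[
\begin{array}{c|c|c|c}
k_i=1&k_i=2&k_i=3&k_i=4\\ \hline
(1,1)&(1,2)&(1,3),\ (2,3)&(1,4),\ (2,5),\ (3,4),\ (3,5).
\end{array}
\]

\smallskip
\emph{Step 4: enumeration.}
The kernel of the character given by the $i$-th coordinate is a curve of degree
$n_iw_i$ through $e$. As $M$ is not big, we get
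\begin{equation}\label{ineq}
n_iw_i\ge\sigma\quad(i=1,2,3),\qquad\sigma^2\le w_1w_2w_3,
\end{equation}
where the last inequality restates $M^2\le0$. The first three give
$\sum1/n_i\le1$. In case of equality, $w_i=\sigma/n_i$ for all $i$, and the last
one gives $w_1\ge n_2n_3$, contradicting \eqref{w}. So $\sum1/n_i<1$. Up to order,
$(k_1,k_2,k_3)$ is $(1,1,5)$, $(1,2,4)$, $(1,3,3)$ or $(2,2,3)$. Hence, after
permuting the coordinates, $(n_1,n_2,n_3)$ is one of
\[
(2,3,7),\quad(2,3,8),\quad(2,4,5),\quad(2,5,5),\quad(3,3,4),\quad(3,3,5).
\]

Consider $(2,3,n)$, where $a=1$. If $b=1$, then $w=(2n+c,2n-c,4)$ and
$n_3w_3<\sigma$. If $b=2$, then $w=(n+2c,2n-c,5)$, and the first two inequalities
in \eqref{ineq} read $3c\ge n+5$ and $4c\le3n-5$. This leaves only $n=7$, $c=4$.
For $(3,3,n)$ we may swap the first two coordinates to get $c<n/2$. The remaining
possibilities are listed below, with $\delta=\sigma^2-w_1w_2w_3$.
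\[
\begin{array}{c|c|c|r||c|c|c|r}
(n_i)&(a,b,c)&w&\delta&(n_i)&(a,b,c)&w&\delta\\ \hline
(2,3,7)&(1,2,4)&(15,10,5)&150&(3,3,4)&(1,1,1)&(9,10,7)&46\\
(2,4,5)&(1,1,2)&(17,8,5)&220&&(1,2,1)&(6,10,8)&96\\
&(1,1,3)&(18,7,5)&270&&(2,1,1)&(9,11,5)&130\\
&(1,3,2)&(11,8,7)&60&&(2,2,1)&(6,11,7)&114\\
&(1,3,3)&(14,7,7)&98&(3,3,5)&(1,1,2)&(12,11,7)&-24\\
(2,5,5)&(1,2,2)&(19,8,7)&92&&(1,2,2)&(9,11,8)&-8\\
&(1,2,3)&(21,7,7)&196&&(2,1,2)&(12,13,5)&120\\
&(1,3,2)&(16,8,8)&0&&(2,2,2)&(9,13,7)&22\\
&(1,3,3)&(19,7,8)&92&&&&
\end{array}
\]
Three entries have $\delta\le0$. For $w=(9,11,8)$ we have $n_1w_1=27<28=\sigma$.
The other two give (I) and (II) after dropping the third coordinate.
\end{proof}

\section{The two exceptional surfaces}\label{s:two}

We keep the notation $\pi\colon\bP\to\bar\bP$, $X=\Bl_e\bP$ and $M=-K-B$ from
\eqref{M}. We also write $\pi$ for the morphism $X\to\bar X=\Bl_e\bar\bP$. It
contracts ten curves, and $\rho(X)=12$, $\rho(\bar X)=2$.

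\begin{proposition}\label{caseI}
In case {\rm(I)}, $X$ is a MDS.
\end{proposition}

\begin{proof}
Here $w=(16,8,8)$, $\sigma=32$ and $M^2=0$. The coprime polynomials
\[
x-1\qquad\text{and}\qquad1-3xy+x^2y+xy^2
\]
define curves of degrees $32$ and $64$, with multiplicities $1$ and $2$ at $e$.
Their proper transforms on $\bar X$ have no common component and pull back to the
numerical classes $M$ and $2M$. So $M$ is nef and a multiple of it moves. By
Lemma~\ref{semi}(1), $M$ is semi-ample, and it defines a fibration over a curve.

If $D\in\Nef^+(X)$, then $M\cdot D=-K\cdot D-B\cdot D\le0$, so $D$ is a multiple
of $M$. By Lemma~\ref{semi}, all nef divisors are semi-ample. The ten
$\pi$-exceptional curves lie in fibers, and together with $M$ they span $M^\perp$.
The sum of the fibers that contain them is a positive multiple of $M$ whose
components span $M^\perp$. So Lemma~\ref{poly} applies.
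\end{proof}

\begin{proposition}\label{caseII}
In case {\rm(II)}, where $\bar\bP=\bP(12,11,7)$, the surface $X$ is a MDS.
\end{proposition}

\begin{proof}
Here $\sigma=30$. The polynomial
\[
g=1-3xy-xy^2+xy^3+5x^2y^2-2x^2y^3-x^3y^2
\]
lies in $(x-1,y-1)^3\subset\bZ[x,y]$, and $g(1,y)=(1-y)^3$. So it has multiplicity
$3$ at $e$ in every characteristic. In characteristic $2$ it defines a curve of
degree $84<3\sigma$. Then $M$ and $-K$ are big, and we are done.

From now on the characteristic is not $2$. The Newton polygon of $g$ has vertices
$(0,0)$, $(3,2)$, $(2,3)$, $(1,3)$ and area $4$. By Lemma~\ref{irr}, $g$ defines
an irreducible curve, and its degree is $91$. Let $\Gamma\subset X$ be its proper
transform. The inner normals of the polygon are
\[
(-2,3),\quad(-1,-1),\quad(0,-1),\quad(3,-1),
\]
which are rays of $\bP$. So $\Gamma$ meets these four boundary curves once
transversally, and it meets no others. We get $\Gamma^2=8-9$ and
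$K\cdot\Gamma=-4+3$, so $\Gamma$ is a $(-1)$-curve.

\smallskip
\emph{Step 1: a rational configuration.}
The three chains contracted by $\pi$ are given by the rays
\[
(1,0),(0,1),(-1,2);\qquad(-1,1),(-1,0),(-1,-1);\qquad
(-1,-2),(0,-1),(1,-1),(2,-1).
\]
Let $V$ be the set consisting of these ten curves and $\Gamma$. Their
self-intersections are in the table below. After contracting $\Gamma$, the dual
graph is the union of the Dynkin diagrams $A_3$ and $E_7$. All curves are then
$(-2)$-curves, except for the two $(-3)$-curves $D_{(1,0)}$ and $D_{(-1,1)}$. In
particular, $V$ is negative definite.

Let $Z'\ne0$ be an integral combination of these ten curves, with coefficients
$z_1,z_2$ on the $(-3)$-curves. Let $\phi$ be the even positive definite form of
the root lattice $A_3\oplus E_7$. Then
\[
2-2p_a(Z')=\phi(Z')+z_1(z_1-1)+z_2(z_2-1)\ge2.
\]
Adding $j\Gamma$ to a pull-back lowers the arithmetic genus by $j(j+1)/2\ge0$,
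and $p_a(j\Gamma)\le0$ for $j>0$. Hence
\begin{equation}\label{rational}
p_a(Z)\le0\quad\text{for every divisor $Z>0$ supported on $V$.}
\end{equation}

\smallskip
\emph{Step 2: a simplicial cone containing $\Nef^+(X)$.}
Define the numbers $\beta_C$ by requiring that $H=K+\sum_{C\in V}\beta_CC$ be
orthogonal to $V$. For $C\in V$, let $C^*$ be the $\bQ$-divisor supported on $V$
which has intersection $-1$ with $C$ and $0$ with the other curves of $V$. The
number $q_C=-(C^*)^2$ is the absolute value of the ratio of the determinants of
the intersection matrices of $V\setminus\{C\}$ and $V$. The two connected
components of $V$ have determinants $\pm7$ and $\pm5$, and we find:
\[
\begin{array}{c|c|c|c|c}
C&-C^2&\beta_C&q_C&35\beta_C^2-q_C\\ \hline
D_{(-1,2)}&2&1/7&5/7&0\\
D_{(0,1)}&2&2/7&6/7&2\\
D_{(1,0)}&3&3/7&3/7&6\\ \hline
D_{(-1,1)}&3&3/5&3/5&12\\
D_{(-1,0)}&2&4/5&12/5&20\\
D_{(-1,-1)}&3&1&5&30\\
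\Gamma&1&6/5&132/5&24\\
D_{(0,-1)}&3&6/5&42/5&42\\
D_{(-1,-2)}&2&3/5&13/5&10\\
D_{(1,-1)}&2&4/5&22/5&18\\
D_{(2,-1)}&2&2/5&8/5&4
\end{array}
\]
It follows that $H^2=K\cdot H=-2+\sum\beta_C\,K\cdot C=1/35$. The image of $H$ on
$\bar\bP$ has degree $-30+\frac65\cdot91>0$, so $H\in Q$.

The class $K$ and the curves of $V$ form a basis of $N^1(X)_\bR$. So the cone
\[
\Sigma=\{D\mid K\cdot D\ge0\ \text{ and }\ C\cdot D\ge0\text{ for all }C\in V\}
\ \supset\ \Nef^+(X)
\]
is simplicial. Since $K\cdot C^*=\beta_C$, its generators are $H$ and the classes
$L_C=35\beta_CH-C^*$. We have $H\cdot L_C=\beta_C>0$ and $L_C^2=35\beta_C^2-q_C$.
The table shows that $\Sigma\subset Q$, and that the only isotropic ray of $\Sigma$
is spanned by $L=L_G$, where $G=D_{(-1,2)}$.

An irreducible curve $R\notin V$ with $K\cdot R\ge0$ has its class in $\Sigma$, so
$R^2\ge0$. Consequently,
\begin{equation}\label{neg}
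\text{every negative curve on $X$ is either $\pi$-exceptional or a $(-1)$-curve.}
\end{equation}

\smallskip
\emph{Step 3: the isotropic class.}
We show that if $L$ is nef, then it is semi-ample and satisfies the hypothesis of
Lemma~\ref{poly}. From $7G^*=5G+3D_{(0,1)}+D_{(1,0)}$ we get $L=5K+T$, where $T$ is
supported on $V$ and has coefficients
\[
0,\ 1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 6,\ 3,\ 4,\ 2
\]
in the order of the table. Thus $L$ is integral, $L^2=K\cdot L=0$, and the image
of $L$ on $\bar\bP$ has degree $396$. In particular, $-L$ and $K-L$ are not
effective. By Riemann--Roch there are divisors $A\in|K+L|$ and $A'\in|L|$. Then
\[
5A+T\in|6L|.
\]
As $L$ is nef, all components of this divisor lie in $L^\perp$. They span
$L^\perp$, since their span contains both the isotropic class $L$ and the negative
definite space spanned by the ten components of $T$.

Suppose that $5A+T=6A'$. Then $K\sim A-A'=(A-T)/6$. This integral divisor has
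coefficients $\ge-1$ along $\Gamma$ and $D_{(0,-1)}$, and $\ge0$ elsewhere. So
$K+Z$ is effective for $Z=\Gamma+D_{(0,-1)}$. But $Z$ is a tree of smooth
rational curves, so $h^0(K+Z)\le h^0(K)+h^0(\omega_Z)=0$. This contradiction
shows that $h^0(6L)\ge2$, and $L$ is semi-ample by Lemma~\ref{semi}(1).

If $L$ is not nef, then $\Nef^+(X)$ has no isotropic ray at all. In either case,
Lemmas~\ref{poly} and~\ref{semi} show that $\Eff(X)$ is generated by finitely many
negative curves, and that every nef isotropic divisor is semi-ample.

\smallskip
\emph{Step 4: big classes.}
Suppose that some nef and big divisor is not semi-ample, and take $Z$ as in
Lemma~\ref{semi}(2). The face $\Nef(X)\cap Z^\perp$ lies in $\Sigma$ and contains a
big class. Since $\Sigma$ has only one isotropic ray, some extremal ray of this
face is spanned by a big class $D$.

As $D$ is extremal in $\Nef(X)$, it is orthogonal to eleven negative curves. By
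the Hodge Index Theorem it is orthogonal to no other irreducible curve. By
Lemma~\ref{one} and \eqref{neg}, the eleven curves include all ten
$\pi$-exceptional ones. So $D$ is pulled back from $\bar X$, and the eleventh curve
maps to a negative curve of $\bar X$. As $\rho(\bar X)=2$, the only negative curves
on $\bar X$ are the images of $E$ and $\Gamma$. If $D\cdot E=0$, then $D$ is the
pull-back of an ample class of $\bar\bP$, which contradicts $K\cdot D\ge0$. Hence
the curves orthogonal to $D$ are those of $V$. Then $Z$ is supported on $V$, and
$p_a(Z)\ge1$ contradicts \eqref{rational}.
\end{proof}

\begin{remark}
The surface in case (I) is of the kind classified by Pratt \cite{Pratt}. The two
curves of multiplicities $2$ and $3$ used above are familiar examples of negative
curves on blown-up toric surfaces, see \cite{Kurano}. The class $L$ has
$L\cdot E=13$; compare the quadrilateral of normalized volume $169$ in
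\cite[\S4]{CLTU}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{mds}]
Both conditions in (F3) descend along birational morphisms of smooth surfaces. So
we may blow up torus fixed points until $\bP$ has exactly thirteen rays. If $-K_X$
is big, then $X$ is a MDS by \S\ref{s:cones}. Otherwise we apply
Propositions~\ref{list}, \ref{caseI} and~\ref{caseII}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\rho(\bP)=1$, then $\Eff(\Bl_e\bP)$ is a closed convex cone in a plane, hence
polyhedral. If $\bP$ is smooth and $\rho(\bP)\le11$, it is polyhedral by
Theorem~\ref{mds}. Conversely, adding rays to the fan of $\bP_2$ gives every
Picard number $\rho\ge2$. Blowing up torus fixed points on its minimal resolution
gives smooth surfaces of every Picard number $\rho\ge12$. For all these surfaces
the cone is not polyhedral, by Theorem~\ref{quad} and (F1).
\end{proof}

\section{An effective cone with a round section}\label{s:round}

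In this section $k$ has characteristic $0$. We contract a blown-up toric surface
to an anticanonical surface with $K^2=-1$, and then adapt the description by de
Fernex \cite{dF} of the round part of the Mori cone of the plane blown up at ten
very general points. Our surface is far from general. Its $(-2)$-curves are instead
controlled by a restriction map, as for the elliptic pairs of \cite{CLTU}, which
here takes values in the additive group.

\begin{proof}[Proof of Theorem~\ref{round}]
Let $\bP$ be obtained by adding the ray $(3,1)=(1,0)+(2,1)$ to the fan
\eqref{fourteen}, and let $X=\Bl_e\bP$. Then $\rho(\bP)=13$ and $K_X^2=-4$. The
curves $C_1$ and $C_2$ are disjoint $(-1)$-curves. The first meets $D_{(0,\pm1)}$
and the second meets $D_{(\pm1,0)}$. Summing over the rays $v=(i,j)$, we have
\[
C_1\sim\sum\max(-i,0)D_v-E,\qquad2C_2\sim\sum|j|\,D_v-2E.
\]
Since $-K_X\sim\sum D_v-E$, this gives
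\[
-K_X\sim2C_2-C_1+2D_{(-1,0)}+D_{(1,0)}+D_{(-1,1)}+D_{(-1,-1)}.
\]
Contract $C_1$, $C_2$, and then $D_{(-1,0)}$. We get a smooth surface $Y$ with
$K_Y^2=-1$ and $\rho(Y)=11$. The images $Z_1,Z_2,Z_3$ of $D_{(1,0)}$, $D_{(-1,1)}$,
$D_{(-1,-1)}$ have self-intersections $-3,-2,-2$. They meet pairwise transversally
at one common point, and $Z=Z_1+Z_2+Z_3$ belongs to $|-K_Y|$.

The curves $Z_i$ have a negative definite intersection matrix. So their orthogonal
complement $\Lambda\subset\Pic(Y)$ has signature $(1,7)$. The curve $Z$ is a union
of three concurrent lines of arithmetic genus one, and restriction gives a
homomorphism
\[
\res\colon\Lambda\to\Pic^0(Z)\simeq(k,+).
\]
It is not zero. Indeed, it sends $D_{(3,1)}-D_{(2,-1)}\in\Lambda$ to
$\mathcal O_Z(p-p')$, where $p\ne p'$ are smooth points of $Z$ on $Z_1$. This
bundle is non-trivial, since $h^0(\mathcal O_Z(p))=1$ by Riemann--Roch and
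$\omega_Z\simeq\mathcal O_Z$. As $k$ is torsion-free, $\ker(\res)$ has rank at
most~$7$.

The images of $D_{(1,\pm1)}$, $D_{(0,\pm1)}$, $D_{(-1,\pm2)}$ and $S=D_{(2,1)}$ are
seven $(-2)$-curves disjoint from $Z$. The first six form a diagram
$\widetilde D_5$. Its primitive positive isotropic cycle $F$ satisfies $F\cdot S=1$.
So the seven curves span a subspace $W\subset\Lambda_\bR$ of signature $(1,6)$, and
$\ker(\res)\subset W$. Any $(-2)$-curve other than $Z_2,Z_3$ is disjoint from $Z$,
and therefore its class lies in $W$.

Let $U\subset W$ be the open cone of positive combinations of the seven curves that
have positive intersection with each of them. It is not empty, since a small
perturbation of $3F+S$ lies in it. Every $w\in U$ is nef and has $w^2>0$. Choose
$u\in\Lambda_\bR$ orthogonal to $W$ with $u^2=-1$. We claim that for $w\in U$ and
$t\in\bR$,
\begin{equation}\label{claim}
w+tu\in\Eff(Y)\iff t^2\le w^2.
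\end{equation}

Let $t^2\le w^2$, so that $D=w+tu$ lies in $Q$. We show that $D$ is nef, for which
it is enough to test negative curves $R$. By adjunction, $R$ is a component of $Z$,
a $(-2)$-curve in $W$, or a $(-1)$-curve. In the first two cases,
$D\cdot R=w\cdot R\ge0$. In the third, $R+Z$ is effective and $(R+Z)^2=-1+2-1=0$.
Hence $R+Z\in Q$, and $D\cdot R=D\cdot(R+Z)\ge0$.

If $t^2>w^2$, then $w+tu$ is negative on one of the two nef classes
$w\pm\sqrt{w^2}\,u$, so it is not pseudo-effective. This proves \eqref{claim}.

Pulling back to $X$, we get a round section of $\Eff(X)$ with $\Omega=U+\bR u$. The
isotropic rays in $\Omega$ are extremal in $\Eff(X)\cap\Lambda_\bR$, and each is cut
out on $\Lambda_\bR$ by a face of $\Eff(X)$. Every face is the smallest one
containing some finite set of extremal rays. So $\Eff(X)$ has uncountably many
extremal rays.
\end{proof}

\section{Round sections of the effective cone of $\oM_{0,n}$}

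We use the following construction from \cite[\S9]{CLTU}, which is based on
\cite{CT}. Suppose that each ray of a projective toric surface $\bP$ is the sum of
a subfamily of the eight vectors
\[
(1,0),\ (0,1),\ (1,-1),\ (-2,-3),\ (-1,-2),\ (1,2),\ (0,1),\ (0,2).
\]
Then there is a rational map $\oM_{0,10}\dashrightarrow\Bl_e\bP$ which is a
composition of small $\bQ$-factorial modifications and surjective morphisms.

\begin{proof}[Proof of Corollary~\ref{moduli}]
Let $\bP$ be the surface of \S\ref{s:round}. After the shear $(i,j)\mapsto(i,i+j)$,
its rays are, up to sign,
\[
(0,1),\qquad(1,j)\ \ (-1\le j\le3),\qquad(2,j)\ \ (j=-1,1,3,5),\qquad(3,4).
\]
The three vertical vectors give the sums $(0,j)$ for $0\le j\le4$. Adding these to
the sums $(1,-1)$, $(2,-1)$, $(2,2)$, $(3,1)$ of non-vertical vectors, we obtain
the rest of the list. The eight vectors add up to zero, so the opposite rays are
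sums as well. Thus the construction applies. For $n>10$ we compose with a forgetful
morphism.

Small modifications preserve the pseudo-effective cone. Pull-back by a surjective
morphism is injective on numerical classes, and a class is pseudo-effective if and
only if its pull-back is. Indeed, this is dual to the surjectivity of the
push-forward on cones of movable curves \cite[Cor.~3.12]{FL}. So $\Eff(\Bl_e\bP)$
is a linear section of $\Eff(\oM_{0,n})$, and the corollary follows from
Theorem~\ref{round}.
\end{proof}

\end{document}
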